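\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{problem}{Sehgal's Problem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Normal complements]{Finite nilpotent groups need not be retracts of the unit groups of their integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G,$ write $\V(\Z G)$ for the group of units of augmentation $1$ in the integral
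group ring of $G.$ A problem of Sehgal, which goes back to a question of Dennis, asks whether $G$
has a normal complement in $\V(\Z G)$ whenever $G$ is nilpotent. We show that the answer is
negative. For every prime $p$ there is a $p$-group of derived length $3$ which has no normal
complement in the unit group of its group ring over any nonzero ring. For odd $p$ this derived
length is the smallest possible. The Sylow $p$-subgroups of the symmetric groups of degree $p^n,$
$n\geq 20,$ are further examples. We also give metabelian counterexamples to the modular version of
the problem in every positive characteristic, and we determine the nonabelian simple groups which
have a normal complement.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, the letters $G,$ $H$ and $K$ stand for finite groups. For a commutative ring $R,$ let
$\V(RG)$ be the group of units of augmentation $1$ in the group ring $RG.$ A \emph{normal complement}
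of $G$ in $\V(RG)$ is a normal subgroup $N$ with $\V(RG)=N\rtimes G.$ Equivalently, $N$ is the
kernel of a \emph{retraction}, that is, of a homomorphism $\V(RG)\to G$ which is the identity on $G.$

The problem of recovering a group from its group rings is part of R. Brauer's list \cite{Brauer}. By
examples of E.C. Dade \cite{Dade} and M. Hertweck \cite{Hertweck}, neither the group algebras over
all fields nor the integral group ring suffice in general. There are positive answers at the two
extremes. K.W. Roggenkamp and L.L. Scott \cite{RS87} proved that a nilpotent group is determined by
its integral group ring, and H.P. Tong-Viet \cite{TV} completed the proof that a nonabelian simple
group is determined already by its complex group algebra.

One may ask for more, namely for a map which recovers $G$ from the units of $\Z G.$ A retraction
$\V(\Z G)\to G$ with torsion-free kernel is injective on every group basis of $\Z G,$ and so it
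solves the isomorphism problem for $G$ at once. This led R.K. Dennis \cite{Dennis} to the following
question, together with the question whether the complement can be taken to be torsion-free.

\begin{question} Which finite groups $G$ have a normal complement in $\V(\Z G)?$
\end{question}

Normal complements exist for the adjoint groups of finite nilpotent rings, for instance for the
unitriangular groups, see \cite{San74,PS}. G.H. Cliff, S.K. Sehgal and A.R. Weiss \cite{CSW}
constructed torsion-free normal complements whenever $G$ has an abelian normal subgroup with abelian
quotient of odd order. On the other hand, Roggenkamp and Scott \cite{RS83} found metabelian groups
without a normal complement. Their groups are not nilpotent, and the nilpotent case became
Problem~29 of \cite{Sehgal}.

\begin{problem} Does every finite nilpotent group $G$ have a normal complement in $\V(\Z G)?$
\end{problem}

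The problem is discussed by E. Jespers in \cite{Jes02}, and it is recorded as open in
\cite[Problem~2.4]{Jes20}. Our main result answers it for every prime.

\begin{theorem}\label{main} Let $p$ be a prime and let $G$ be one of the following $p$-groups.

$(a)$ The wreath product $(C_p\wr C_{p^{12}})\wr C_{p^m},$ where $m=1$ if $p$ is odd and $m=57$ if
$p=2.$

$(b)$ A Sylow $p$-subgroup of the symmetric group of degree $p^n,$ where $n\geq 20.$

\noindent Then $G$ has no normal complement in $\V(\Z G),$ torsion-free or not.
\end{theorem}

The groups in $(a)$ have derived length $3.$ For odd $p$ this is best possible by \cite{CSW}. We have
not tried to make the numerical constants small. For any nonzero ring $R,$ the natural map
$\Z G\to RG$ takes units to units and is the identity on $G.$ Hence we obtain:

\begin{corollary} If $G$ is one of the groups in Theorem \ref{main} and $R$ is any nonzero ring,
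then $G$ has no normal complement in the unit group of $RG.$
\end{corollary}

The same question for the group algebra $\F_pG$ of a $p$-group was studied by D.L. Johnson
\cite{Johnson}, and it is closely tied to the Modular Isomorphism Problem, see \cite{San89}. For
$p=2,$ L.R. Ivory \cite{Ivory} showed that the answer is negative for the dihedral groups of order at
least $16.$ We know of no earlier counterexample for odd $p.$ Here metabelian groups suffice.

\begin{theorem}\label{modular} Let $p$ be a prime and let $K=C_p\wr C_{p^n}$ with $n\geq 12.$ If $R$
is the ring of $p$-adic integers or a field of characteristic $p,$ then $K$ has no normal complement
in $\V(RK).$
\end{theorem}

For odd $p$ the groups in Theorem \ref{modular} do have normal complements over $\Z,$ again by
\cite{CSW}. Finally, we answer the question of Dennis for the simple groups. Although all of them
are determined by their group rings, only some of the linear groups are retracts.

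\begin{theorem}\label{simple} A nonabelian simple group $H$ has a normal complement in $\V(\Z H)$ if
and only if $H\cong L_n(q)$ for some $n$ and $q$ with $\gcd(n,q-1)=1.$
\end{theorem}

The proof of Theorem \ref{main} has two steps. First, a retraction for a wreath product $K\wr Q$
over $\Z$ yields a homomorphism on all the $p$-adic units of $K$ which is a retraction modulo the
second centre of $K.$ This step uses strong approximation, the centrality of the congruence kernel,
and an analogue of Whitehead's matrices $\mathrm{diag}(u,u^{-1}).$ Arithmetic methods were already
applied to normal complements in \cite{RS83}.

Second, we filter the $p$-adic units by a short chain of ideals. On each layer, the ring elements
which act centrally form a subring, an observation familiar from I.N. Herstein's work on Lie ideals
\cite[Chapter~1]{Herstein}. This subring contains the kernel of the homomorphism. It is therefore so
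large that it contains a small power of any element of $K$ with small centralizer, and this is
incompatible with the long commutator chains in $K.$

Our examples have large nilpotency class. We do not decide whether all $2$-groups of class $3$ have
normal complements, and our results do not decide the Modular Isomorphism Problem for odd primes.

\begin{notation}
We write $\Z_p$ and $\Q_p$ for the $p$-adic integers and numbers, $C_n$ for a cyclic group of order
$n,$ and $Z(K)$ and $Z_2(K)$ for the centre and the second centre of $K.$ If $Q$ is a permutation
group on $\Omega,$ then $K\wr Q=K^\Omega\rtimes Q;$ a cyclic group $Q$ always acts regularly. A Sylow
$p$-subgroup of the symmetric group of degree $p^n$ is denoted by $W_n.$ Thus
$W_{n+m}=W_n\wr W_m,$ and $W_n$ has derived length $n.$

If $K$ is a $p$-group, then $\Delta(K)$ is the augmentation ideal of $\F_pK,$ and $t(K)$ is the least
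integer $t$ with $\Delta(K)^t=0.$ The ring $\Z_pK$ is local, and its radical $J$ is the preimage of
$\Delta(K).$ We put $U(K)=1+J.$ This is a group of units containing $K.$
\end{notation}

\section{Preliminaries}\label{sec1}
Write $\Q G=\bigoplus_i M_{n_i}(D_i),$ where the $D_i$ are division algebras. We call a component
\emph{large} if $n_i\geq 3,$ and \emph{small} otherwise. Let $\Gamma$ be the group of those units of
$\Z G$ which have reduced norm $1$ in every large component and are equal to $1$ in every small
component. For a prime $\ell,$ let $\Gamma_\ell$ be the group of units of $\Z_\ell G$ satisfying the
same conditions in the algebras $\Q_\ell\otimes_\Q M_{n_i}(D_i).$ The augmentation is the projection
onto a small component, so $\Gamma$ is a normal subgroup of $\V(\Z G).$

The next lemma contains all the arithmetic that we need.

\begin{lemma}\label{arith} Let $\widehat\Gamma$ be the profinite completion of $\Gamma.$ Then the
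natural map $\widehat\Gamma\to\prod_\ell\Gamma_\ell$ is surjective, and its kernel is central in
$\widehat\Gamma.$
\end{lemma}

\begin{proof} The group $\Gamma$ is the stabilizer of the lattice $\Z G$ in the product of the groups
$\SL_{n_i}(D_i)$ with $n_i\geq 3,$ acting on $\Q G$ by left multiplication. So it is an arithmetic
subgroup of a simply connected semisimple group over $\Q$ whose $\Q$-simple factors have $\Q$-rank
$n_i-1\geq 2.$ By the strong approximation theorem \cite[Theorem~7.12]{PR}, the congruence completion
of $\Gamma$ is $\prod_\ell\Gamma_\ell.$ The kernel in question is therefore the product of the
congruence kernels of the groups $\SL_{n_i}(D_i).$ These are central by \cite{BMS} if $D_i$ is a
field, and by \cite{Rag} in general; see also \cite{BR}.
\end{proof}

\begin{lemma}\label{extend} Let $r:\V(\Z G)\to G$ be a retraction and let $N=r(\Gamma).$ Then
$N\unlhd G,$ and there is a continuous homomorphism
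\[f:\prod_\ell\Gamma_\ell\to G/Z(N)\]
such that $f(v)=r(v)Z(N)$ for all $v\in\Gamma.$ Moreover, $f$ commutes with conjugation by the
elements of $G.$ If $G$ is a $p$-group, then $f$ factors through the projection onto $\Gamma_p.$
\end{lemma}

\begin{proof} For $g\in G$ and $v\in\Gamma$ we have $r(gvg^{-1})=gr(v)g^{-1},$ so $N\unlhd G.$ The
restriction of $r$ to $\Gamma$ extends to a continuous epimorphism $\widehat\Gamma\to N,$ which maps
central elements into $Z(N).$ Thus $f$ exists by Lemma \ref{arith}. It commutes with conjugation by
$G$ on the dense subgroup $\Gamma,$ and hence everywhere.

Let $G$ be a $p$-group and $\ell\neq p.$ Then $\Z_\ell G$ is a product of full matrix rings over
discrete valuation rings. Hence $\Gamma_\ell$ is a product of groups $\SL_n(\mathcal O),$ where
$\mathcal O$ is a discrete valuation ring and $n\geq 3.$ These groups are perfect, so
$f(\Gamma_\ell)=1.$ By continuity, $f$ is trivial on $\prod_{\ell\neq p}\Gamma_\ell.$
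\end{proof}

The small components of a $p$-group are easily described.

\begin{lemma}\label{small} Let $G$ be a $p$-group and let $\overline G$ be its image in a small
component of $\Q G.$ If $p$ is odd, then $\overline G$ is abelian. If $p=2,$ then $\overline G$ is
isomorphic to a group of complex monomial matrices of degree at most $4;$ in particular, its derived
length is at most $3.$
\end{lemma}

\begin{proof} Let $\chi$ be an irreducible complex character belonging to the component
$M_n(D),$ where $n\leq 2.$ Then $\overline G\cong G/\ker\chi,$ and $\chi(1)$ is $n$ times the Schur
index of $\chi$ over $\Q.$ By Roquette's Theorem \cite[Corollary~10.14]{Isaacs}, this index is $1$ if
$p$ is odd, and at most $2$ if $p=2.$ Since $\chi(1)$ is a power of $p,$ we get $\chi(1)=1$ in the
first case and $\chi(1)\leq 4$ in the second. Finally, $\chi$ is monomial, and the $2$-subgroups of
the symmetric group of degree $4$ are metabelian.
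\end{proof}

The following is the classical bound for the conductor of a numerical semigroup.

\begin{lemma}\label{conductor} Let $B$ be a unital subalgebra of $\F_p[X]/(X^s)$ of codimension at
most $c.$ Then $X^m\in B$ for all $m\geq 2c.$
\end{lemma}

\begin{proof} Let $S$ consist of the $X$-adic orders of the nonzero elements of $B,$ together with all
integers $m\geq s.$ Then $S$ is closed under addition and omits at most $c$ nonnegative integers. If
$m\notin S,$ then for each $0\leq j\leq m$ one of $j$ and $m-j$ lies outside $S,$ so that
$(m+1)/2\leq c.$ Hence $B$ has an element of order $m$ whenever $2c\leq m<s.$ The result follows by
descending induction on $m.$
\end{proof}

\begin{lemma}\label{Loewy} If $A$ is an elementary abelian normal subgroup of rank $s\geq 1$ of a
$p$-group $K,$ then $t(K)\leq ps\cdot t(K/A).$
\end{lemma}

\begin{proof} We have $\Delta(K)^{t(K/A)}\subseteq \Delta(A)\F_pK$ and
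$(\Delta(A)\F_pK)^j=\Delta(A)^j\F_pK$ for all $j.$ It remains to note that $t(A)=(p-1)s+1\leq ps.$
\end{proof}

\section{Homomorphisms from $p$-adic unit groups}\label{sec2}
Let $K$ be a $p$-group. By a \emph{weak retraction} for $K$ we mean a homomorphism
\[\rho:U(K)\to K/Z_2(K)\]
whose restriction to $K$ is the natural map. In this section we first derive weak retractions from
normal complements over $\Z,$ and then find an obstruction to their existence.

\begin{proposition}\label{Reduction} Let $K$ be a nonabelian $p$-group, let $Q$ be a transitive
$p$-group of permutations of a finite set $\Omega,$ and let $G=K\wr Q.$ Assume that there is
$\tau\in Q$ with $\tau^2\neq 1$ whose image in every small component of $\Q G$ is central. If $G$ has
a normal complement in $\V(\Z G),$ then $K$ has a weak retraction.
\end{proposition}

\begin{proof} For $\omega\in\Omega,$ let $K_\omega$ be the corresponding factor of the base group,
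and let $u\mapsto u_\omega$ be the embedding of $\Z_pK$ into $\Z_pG$ with image $\Z_pK_\omega.$
Elements with different subscripts commute. As $\tau^2\neq 1,$ we can choose $\alpha\in\Omega$ such
that $\alpha,$ $\beta=\tau(\alpha)$ and $\gamma=\tau(\beta)$ are distinct. For $u\in U(K)$ put
\[d(u)=u_\alpha u_\beta^{-1}=u_\alpha\tau u_\alpha^{-1}\tau^{-1}.\]
Being a commutator, $d(u)$ has reduced norm $1$ in every component. By the hypothesis on $\tau,$ it is
equal to $1$ in the small ones. Thus $d(u)\in\Gamma_p,$ and $d(k)\in G\cap\Gamma$ for $k\in K.$

Let $r:\V(\Z G)\to G$ be a retraction and let $N=r(\Gamma).$

{\bf Step 1.} $Z(N)\leq Z(K)^\Omega.$

The normal subgroup $N$ contains $k_\alpha k_\beta^{-1}$ and its conjugate $k_\beta k_\gamma^{-1}$ for
all $k\in K.$ Let $g\in Z(N).$ The permutation induced by $g$ preserves both $\{\alpha,\beta\}$ and
$\{\beta,\gamma\},$ so it fixes $\alpha.$ It follows that $g$ centralizes $K_\alpha.$ Since
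$Z(N)\unlhd G$ and $Q$ is transitive, $Z(N)$ centralizes every $K_\omega.$ This proves Step 1.

Put $L=K/Z(K).$ By Step 1 and Lemma \ref{extend}, there is a homomorphism
\[f:\Gamma_p\to G/Z(K)^\Omega=L\wr Q\]
which commutes with conjugation by $G$ and is the natural map on $G\cap\Gamma.$ In particular, if
$v\in\Gamma_p$ centralizes $K_\omega,$ then $f(v)$ centralizes the factor $L_\omega$ of $L^\Omega.$

{\bf Step 2.} $f(d(u))\in L^\Omega$ for all $u\in U(K).$

If $\omega\neq\alpha,\beta,$ then $d(u)$ centralizes $K_\omega.$ So $f(d(u))$ centralizes
$L_\omega\neq 1,$ and hence it fixes the point $\omega.$ The image of $f(d(u))$ in $Q$ is therefore
either trivial or the transposition $(\alpha\,\beta).$ In the second case $Q$ would also contain the
conjugate $(\beta\,\gamma),$ and hence a symmetric group of degree $3.$ This is impossible since $Q$
is a $p$-group.

{\bf Step 3.} The weak retraction.

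Let $\rho(u)$ be the image in $L/Z(L)=K/Z_2(K)$ of the $\alpha$-coordinate of $f(d(u)).$ On $K$ this
is the natural map. For $u,v\in U(K)$ we have
\[d(uv)^{-1}d(u)d(v)=(uvu^{-1}v^{-1})_\beta.\]
The left-hand side shows that this element lies in $\Gamma_p$ and that its image under $f$ lies in
$L^\Omega.$ The right-hand side centralizes $K_\alpha,$ so the $\alpha$-coordinate of this image
belongs to $Z(L).$ Therefore $\rho(uv)=\rho(u)\rho(v).$
\end{proof}

In the next result, an elementary abelian normal subgroup of $K$ is regarded as an $\F_pK$-module by
conjugation.

\begin{proposition}\label{Obstruction} Let $K$ be a nontrivial $p$-group and let $x\in K.$ Let $a$ and
$c$ be positive integers such that
\[t(K)\leq p^a,\qquad \exp(K)\leq p^{a-1},\qquad |C_K(x)|\leq p^c.\]
If $K$ has a weak retraction, then $(x-1)^{2p^2ac}$ annihilates every elementary abelian normal
subgroup of $K.$
\end{proposition}

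\begin{proof} Put $R=\Z_pK$ and $\overline K=K/Z_2(K),$ and let $\rho:U(K)\to\overline K$ be a weak
retraction.

{\bf Step 1.} A normal series of $\overline K$ of length $pa.$

Let $e=(p-1)a.$ Since $2^{p-1}\geq p,$ we have $2^e\geq t(K).$ For $0\leq i\leq e$ let $I_i$ be the
preimage in $R$ of $\Delta(K)^{2^i}.$ Thus $1+I_0=U(K)$ and $I_e=pR.$ Continue the chain by
$I_{e+j}=p^{j+1}R$ for $1\leq j\leq a.$ This gives two-sided ideals
$I_0\supseteq I_1\supseteq\cdots\supseteq I_{pa}=p^{a+1}R$ with
\begin{equation}\label{layers}
I_i^2+pI_i\subseteq I_{i+1}\qquad (0\leq i<pa).
\end{equation}
Put $M_i=\rho(1+I_i).$ As $\rho$ is surjective, these are normal subgroups of $\overline K=M_0.$ Every
$v\in 1+p^{a+1}R$ is the $p^{a-1}$-th power of the element $\exp(p^{1-a}\log v)$ of $1+p^2R.$ Since
the exponent of $K$ divides $p^{a-1},$ we get $M_{pa}=1.$

By \eqref{layers}, the map
\[\pi_i:I_i\to M_i/M_{i+1},\qquad b\mapsto\rho(1+b)M_{i+1},\]
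is an epimorphism from the additive group of $I_i,$ and it vanishes on $pI_i.$

{\bf Step 2.} The set
\[T=\{w\in R:\ \pi_i(wb)=\pi_i(bw)\text{ for all }0\leq i<pa\text{ and all }b\in I_i\}\]
is a subring of $R$ which contains $pR$ and $\ker\rho.$

As $\pi_i$ is additive and vanishes on $pI_i,$ the set $T$ is an additive subgroup containing $1$ and
$pR.$ If $w,w'\in T$ and $b\in I_i,$ then
\[\pi_i(ww'b)=\pi_i(w'bw)=\pi_i(bww'),\]
so $ww'\in T.$ If $u\in\ker\rho,$ then $1+ub=u(1+bu)u^{-1}$ has the same image under $\rho$ as $1+bu.$
Hence $u\in T.$

{\bf Step 3.} Let $s$ be the least power of $p$ with $s\geq 2c.$ Then $x^s\in T.$

Write $\F_p\langle x\rangle=\F_p[X]/(X^{|x|})$ with $X=x-1,$ and let $\mathfrak m=(X).$ Let $B$ be the
image of $T\cap\Z_p\langle x\rangle$ in this algebra. By Step 2, $B$ is a unital subalgebra.

The subgroup $U(\langle x\rangle)$ of $U(K)$ centralizes $x,$ so $\rho$ maps it into
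$C_{\overline K}(\overline x).$ Passing to a quotient does not increase the order of a centralizer,
so $|C_{\overline K}(\overline x)|\leq p^c.$ Hence $U(\langle x\rangle)\cap\ker\rho$ has index at most
$p^c$ in $U(\langle x\rangle).$ Reduction modulo $p$ maps $U(\langle x\rangle)$ onto $1+\mathfrak m,$
and by Step 2 it maps $U(\langle x\rangle)\cap\ker\rho$ into $1+(B\cap\mathfrak m).$ Comparing
cardinalities, we obtain
\[|B\cap\mathfrak m|\geq p^{-c}|\mathfrak m|.\]
So $B$ has codimension at most $c.$ By Lemma \ref{conductor}, it contains $1+X^s=x^s.$ Thus
$x^s\in T+pR=T.$

{\bf Step 4.} Conclusion.

Put $y=x^s.$ For $b\in I_i,$ Step 3 gives $\pi_i(yby^{-1})=\pi_i(by^{-1}y)=\pi_i(b).$ As
$\rho(y)=\overline y$ and $\pi_i$ is surjective, $\overline y$ centralizes each of the $pa$ factors
$M_i/M_{i+1}.$

Now let $A$ be an elementary abelian normal subgroup of $K.$ It follows that
$(y-1)^{pa}A\leq Z_2(K),$ and so $(x-1)^2(y-1)^{pa}$ annihilates $A.$ On $A$ we have $y-1=(x-1)^s.$
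Therefore $(x-1)^{spa+2}$ annihilates $A.$ Since $s\leq 2pc-1$ and $pa\geq 2,$ we have
$spa+2\leq 2p^2ac,$ and the proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{modular}}\label{sec3}
We apply Proposition \ref{Obstruction} to two families in which $a$ and $c$ grow polynomially with
$n,$ while $x$ has a Jordan block of exponential size.

\begin{lemma}\label{examples} Let $K=C_p\wr C_{p^n}$ with $n\geq 12,$ or let $K=W_n$ with $n\geq 15.$
Then $K$ has no weak retraction.
\end{lemma}

\begin{proof} Suppose that $K$ has a weak retraction.

{\bf Case 1.} $K=C_p\wr C_{p^n}.$ Let $A$ be the base group and let $x$ generate the top group. Then
$A$ is the regular $\F_p\langle x\rangle$-module, so $(x-1)^j$ annihilates $A$ only if $j\geq p^n.$
We have $|C_K(x)|=p^{n+1}$ and $\exp(K)=p^{n+1},$ and Lemma \ref{Loewy} gives $t(K)\leq p^{2n+1}.$
Proposition \ref{Obstruction}, with $a=2n+1$ and $c=n+1,$ now yields
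\[2^{n-2}\leq p^{n-2}\leq 2(2n+1)(n+1).\]
This is false for $n\geq 12.$

{\bf Case 2.} $K=W_n=C_p\wr W_{n-1}.$ Let $A$ be the base group, which has rank $p^{n-1},$ and let
$x\in K$ be a cycle of length $p^n.$ Then $x$ permutes the factors of $A$ transitively, so $(x-1)^j$
annihilates $A$ only if $j\geq p^{n-1}.$ We have $C_K(x)=\langle x\rangle$ and $\exp(K)=p^n.$ By
Lemma \ref{Loewy}, $t(W_n)\leq p^nt(W_{n-1}),$ and hence $t(K)\leq p^{n(n+1)/2}.$ Proposition
\ref{Obstruction}, with $a=n(n+1)/2$ and $c=n,$ yields
\[2^{n-3}\leq p^{n-3}\leq n^2(n+1).\]
This is false for $n\geq 15.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}] There is a homomorphism $U(K)\to\V(RK)$ which is the
identity on $K.$ It is given by division by the augmentation if $R=\Z_p,$ and by reduction modulo $p$
if $R$ is a field of characteristic $p.$ A retraction $\V(RK)\to K$ would therefore give a weak
retraction for $K,$ contrary to Lemma \ref{examples}.
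\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Write $G=K\wr Q,$ where $K=C_p\wr C_{p^{12}}$ and
$Q=C_{p^m}$ in case $(a),$ and $K=W_{n-5}$ and $Q=W_5$ in case $(b).$ The group $K$ is nonabelian,
and it has no weak retraction by Lemma \ref{examples}. In view of Proposition \ref{Reduction}, it
suffices to find $\tau\in Q$ with $\tau^2\neq 1$ which is central in every small component of $\Q G.$

If $p$ is odd, then by Lemma \ref{small} every nontrivial element of $Q$ will do. So let $p=2.$

In case $(a),$ let $\sigma$ generate $Q$ and put $\tau=\sigma^{2^{55}},$ an element of order $4.$ Let
$Y$ be the image of the base group $K^\Omega$ in a small component. Then $Y$ has exponent at most
$2^{13},$ and by Lemma \ref{small} it is a $2$-group of monomial matrices of degree at most $4.$ Hence
$|Y|\leq 2^{4\cdot 13}\cdot 8=2^{55}.$ The orbits of $\langle\sigma\rangle$ on $Y$ have $2$-power
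length at most $2^{55},$ so $\tau$ centralizes $Y.$ As $\tau$ also commutes with $\sigma,$ it is
central in this component.

In case $(b),$ the group $Q$ has derived length $5.$ So its third derived subgroup is nonabelian and
contains an element $\tau$ with $\tau^2\neq 1.$ By Lemma \ref{small}, $\tau$ is trivial in every small
component. This proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{simple}}\label{sec4}
Let $H=L_n(q)$ with $\gcd(n,q-1)=1.$ Then $H=\SL_n(q),$ and this group maps isomorphically onto
$\PGL_n(q).$ The natural representation gives homomorphisms
\[\V(\Z H)\to\GL_n(q)\to\PGL_n(q)\cong H,\]
whose composite is a retraction.

Conversely, let $H$ be a nonabelian simple group and let $r:\V(\Z H)\to H$ be a retraction. We first
show that the trivial component is the only small component of $\Q H.$ By Burnside's transfer theorem
and the Brauer--Suzuki Theorem \cite{BS}, a Sylow $2$-subgroup of $H$ is neither cyclic nor
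generalized quaternion. So $H$ contains a Klein four-group $E.$ In a nontrivial component $M_n(D)$
the group $H$ acts faithfully on $D^n,$ and $E$ acts by diagonal matrices with entries $\pm1$ in a
suitable basis. If $n\leq 2,$ then some involution of $E$ acts as $-1$ and so is central in $H,$ which
is absurd.

It follows that $\Gamma$ and $\Gamma_\ell$ contain all commutators of units of $\Z H$ and of
$\Z_\ell H,$ respectively. In particular $H\leq\Gamma$ and $r(\Gamma)=H.$ Since $Z(H)=1,$ Lemma
\ref{extend} gives a continuous homomorphism $f:\prod_\ell\Gamma_\ell\to H$ which is the identity on
$H.$ The subgroups $f(\Gamma_\ell)$ are normal in $H,$ commute with each other and generate $H.$
Hence exactly one of them, say $f(\Gamma_p),$ is nontrivial. We may thus regard $f$ as a continuous
homomorphism $\Gamma_p\to H$ which is the identity on $H.$

Let $J$ be the radical of $\Z_pH,$ and write $\Z_pH/J=\bigoplus_jM_{m_j}(\F_{q_j}).$ The group
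$\Gamma_p\cap(1+J)$ is a normal pro-$p$ subgroup of $\Gamma_p,$ so it lies in the kernel of $f.$ Thus
$f$ factors through the image $Y$ of $\Gamma_p$ in $\prod_j\GL_{m_j}(q_j).$ Since $Y$ contains the
derived subgroup of this product, the last term $Y_0$ of the derived series of $Y$ is the product of
those groups $\SL_{m_j}(q_j)$ which are not solvable. All these factors are quasisimple. As $H$ is
perfect, its image lies in $Y_0.$

Arguing as for the groups $\Gamma_\ell,$ we see that $f$ is nontrivial on exactly one factor
$\SL_n(q)$ of $Y_0.$ It induces an isomorphism $L_n(q)\to H,$ and the composite
\[H\to\SL_n(q)\to L_n(q)\to H\]
is the identity. So the perfect group $\SL_n(q)$ splits over its centre, and the centre must be
trivial. Therefore $\gcd(n,q-1)=1,$ as required. \qed

\end{document}
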